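\documentclass[prd,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Normal forces in nonstationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\begin{center}
{\bf Abstract}
\end{center}
A bead on a frictionless wire at rest in a stationary frame has a
conserved energy. We find all frames, in all spacetimes of dimension at
least three, in which a bead on every wire has a constant of motion
polynomial in its 4-velocity, of any degree. Locally there are five
families, three of which allow simultaneous rotation and expansion, and
in each we construct a constant of degree at most two. Outside these
families a generic wire has no polynomial constant at all. In a
four-dimensional vacuum spacetime with nonzero Weyl curvature only the
stationary frames remain. Two examples show how the new conservation
laws work.
\end{abstract}

\maketitle

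In a spacetime with a timelike Killing vector $\vec\xi$, the energy
\begin{equation}\label{defE}
E=\vec U\cdot\vec\xi
\end{equation}
of a particle with 4-velocity $\vec U$ is unchanged by a normal force,
a force that the stationary observers find perpendicular to the
particle's velocity. This is the result of Price\cite{Price}; the same
law underlies Perlick's earlier treatment of the relativistic
brachistochrone\cite{Perlick}. It supplies a constant of motion for a
bead on {\em every} frictionless wire at rest in the stationary frame.
Normal forces, however, make sense for any family of observers in any
spacetime. Here we determine which families have a constant of motion
for every wire. We allow the constant to be a polynomial of any degree
in $\vec U$, and we allow both the constant and its degree to depend on
the wire.

The closest earlier result that we know of is in kinetic theory.
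Ehlers, Geren and Sachs\cite{EGS}, following Tauber and
Weinberg\cite{TW}, found when a collisionless gas can be isotropic in a
frame. For massive particles this amounts to asking for a single
conserved function of the event and the particle's speed. Such a
function exists only for stationary frames and for the separable
metrics (A2) below, so the frame cannot both rotate and expand. We
claim no novelty for those two cases. That the surface swept out by a
wire can have a useful symmetry which the spacetime lacks was pointed
out, for magnetic field lines, by Gralla and Jacobson\cite{GJ}.
Kruglikov and Matveev\cite{KM} proved that a generic metric has no
polynomial constants of geodesic motion. Their theorem does not decide
our question, because we keep the spacetime fixed and vary only a curve.

We take spacetime to be smooth, of dimension $n+1\ge3$ and signature
$(-+\cdots+)$. A {\em frame} is a smooth unit timelike vector field
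$\vec u$. If $\vec U$ and $\nabla_{\vec U}\vec U$ are projected
orthogonally to $\vec u$, the product of the projections is
$(\vec u\cdot\vec U)(\vec u\cdot\nabla_{\vec U}\vec U)$. Price's
condition for a normal force therefore reads
\begin{equation}\label{normal}
\vec u\cdot\nabla_{\vec U}\vec U=0\,.
\end{equation}
Every event lies in a {\em box}, a region with coordinates $(t,x^i)$,
ranging over an interval times a ball, in which $\vec u=\partial_t$. A
{\em wire} is a smooth curve $x^i(\lambda)$, $0\le\lambda\le1$, with
$x'\equiv dx/d\lambda\ne0$. Its {\em sheet} is the timelike 2-surface
with coordinates $(t,\lambda)$ swept out by the observers along it. A
bead on the wire follows a timelike geodesic of the sheet. While the
bead moves relative to the frame, $\vec u$ and $\vec U$ span the tangent
plane of the sheet, so this is exactly the condition (\ref{normal}).

By an {\em integral} we mean a function that is polynomial in $\vec U$,
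with smooth coefficients on a connected open part of a sheet, and is
constant along each bead motion. Integrals correspond to Killing
tensors of the sheet. An integral is {\em trivial} if it takes only one
value. Some restriction such as polynomiality is needed, since every
flow without fixed points has smooth local constants of motion.

Let $a$ be the acceleration 1-form of the frame and
$H=(\nabla\cdot\vec u)/n$ its expansion rate. Let $D$ be the gradient
projected orthogonally to $\vec u$, and let a dot denote the Lie
derivative along $\vec u$. We say that a frame is of type A or type B if
it is shear-free and satisfies, respectively,
\begin{align}
&\dot a+2Ha=0\,,\qquad DH+3Ha=0 &&\mbox{(type A)}\,,\label{typeA}\\
&a=0\,,\qquad \dot H+H^2=K=\mbox{constant} &&\mbox{(type B)}\,.\label{typeB}
\end{align}
We shall prove the following.
\begin{enumerate}
\item[(i)] If the frame is of type A or type B in a box, then every wire
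in the box has a nontrivial integral of degree at most two on its whole
sheet.
\item[(ii)] If no open subset of a box is of type A or type B, then a
generic wire in the box has no nontrivial integral, of any degree, on
any open part of its sheet. ``Generic'' means belonging to a countable
intersection of open dense sets in the $C^\infty$ topology.
\end{enumerate}
Call a frame {\em integrable} if every point of every sheet has a
neighborhood that carries a nontrivial integral. By (ii) and Baire's
theorem, an integrable frame is locally of type A or B on a dense open
set. If the spacetime is connected and the metric and frame are
analytic, Eqs.~(\ref{typeA}) and (\ref{typeB}) propagate, so the frame
is integrable if and only if it is of type A or B. We shall list these
frames explicitly, and then obtain an exact converse of Price's result.
\begin{enumerate}
\item[(iii)] In a four-dimensional vacuum spacetime, with any
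cosmological constant, whose Weyl tensor vanishes on no open set, a
frame is integrable if and only if it is locally parallel to a Killing
vector.
\end{enumerate}

We begin with the equation of motion. In a box the metric is
\begin{equation}\label{metric}
ds^2=-(dt+\omega_i\,dx^i)^2+h_{ij}\,dx^i dx^j\,,
\end{equation}
where $\omega_i$ and $h_{ij}$ depend on $t$ and $x$. Then
$a_i=-\dot\omega_i$, and the components of $D$ are
$D_i=\partial_i-\omega_i\partial_t$. For a spatial vector $v$ put
$r_v=(h_{ij}v^iv^j)^{1/2}$. The metric of a sheet is
$-(dt+w\,d\lambda)^2+r^2d\lambda^2$, with $w=\omega_ix'^i$ and
$r=r_{x'}$. Write
\begin{equation}
\vec U=\cosh\psi\;\vec u+\sinh\psi\;\vec e\,,\qquad
\vec e=r^{-1}(\partial_\lambda-w\,\partial_t)\,,
\end{equation}
so that $\psi$ is the rapidity of the bead in the frame. The geodesic
equation is $d\psi/d\tau=(\dot w\cosh\psi-\dot r\sinh\psi)/r$, with
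$\tau$ the bead's proper time. A function $F(t,\lambda,\psi)$ is thus
conserved if and only if
\begin{equation}\label{XF}
\cosh\psi\;\vec u(F)+\sinh\psi\;\vec e\,(F)
+r^{-1}(\dot w\cosh\psi-\dot r\sinh\psi)\,\partial_\psi F=0\,.
\end{equation}
For any function $\rho(t)$ we define, for $\psi\neq0$, the operators
\begin{equation}\label{ST}
S_\rho=\rho\coth\psi\;\partial_t-\dot\rho\;\partial_\psi\,,\qquad
T_\rho=\rho\;\partial_t-\dot\rho\coth\psi\;\partial_\psi\,.
\end{equation}
In terms of these, Eq.~(\ref{XF}) is
\begin{equation}\label{transport}
(\partial_\lambda-T_w+S_r)F=0\,.
\end{equation}
We also define $\Delta_i=\partial_i-T_{\omega_i}$, and we note the
commutators
\begin{equation}\label{comm}
[S_\rho,S_\sigma]=T_{\rho\dot\sigma-\sigma\dot\rho}\,,\qquad
[\partial_t,S_\rho]=S_{\dot\rho}\,.
\end{equation}

Statement (i) can now be checked directly. A frame is shear-free if and
only if $h_{ij}=R^2(t,x)\,\gamma_{ij}(x)$ for some $R>0$, and then
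$H=\dot R/R$. For the rescaled momentum $p=R\sinh\psi$ we find
\begin{equation}\label{ab}
S_R\,p=0\,,\qquad \Delta_i\,p^2=\alpha_i+\beta_i\,p^2\,,\qquad
\alpha\equiv-2R^2a\,,\qquad \beta\equiv2(D\ln R-a)\,.
\end{equation}
Since $\partial_tD_i\ln R=D_iH+Ha_i$, we have
$\dot\alpha=-2R^2(\dot a+2Ha)$ and $\dot\beta=2(DH+Ha-\dot a)$.
A shear-free frame is therefore of type A exactly when $\alpha$ and
$\beta$ are independent of $t$. In that case a moving bead obeys
$d(p^2)/d\lambda=\alpha(x')+\beta(x')\,p^2$, with coefficients that
depend only on $\lambda$, and
\begin{equation}\label{energy}
{\cal E}=e^{-J(\lambda)}p^2-\int_0^\lambda e^{-J}\,\alpha(x')\,d\lambda\,,
\qquad J(\lambda)=\int_0^\lambda\beta(x')\,d\lambda\,,
\end{equation}
is a nontrivial quadratic integral. For a stationary frame we have
$R=1$ and $a=d\ln|\vec\xi\,|$, and
${\cal E}=E^2/|\vec\xi\,|^2_{\lambda=0}-1$. Equation (\ref{energy}) thus
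contains Price's law as a special case.

For a frame of type B, $w$ is independent of $t$ and is removed by the
shift $t\to t+\int w\,d\lambda$. Also $\ddot r=Kr$, so the sheet has
constant curvature. Take $F=c(\lambda)\cosh\psi+f(t,\lambda)\sinh\psi$
with $\ddot f=Kf$. Equation (\ref{transport}) becomes
\begin{equation}\label{Bint}
dc/d\lambda=\dot rf-r\dot f\,,\qquad \partial_\lambda f=c\,\dot r\,.
\end{equation}
The first right-hand side is a Wronskian and is independent of $t$. The
second solves $\ddot y=Ky$, because $K$ is constant. Hence
Eqs.~(\ref{Bint}) are linear ordinary differential equations on a
three-dimensional space, and they give three linear integrals on the
whole sheet. This proves (i).

The proof of (ii) has three steps. The first reduces the existence of
integrals to linear algebra. The second shows that the values of the
integrals on one observer's worldline cannot depend on the wire through
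that observer. The third expands these values about $\psi=0$.

The first step is the classical prolongation of Killing's
equation\cite{Wolf,KM}, combined with the standard treatment of mixed
differential and algebraic systems\cite{Eisenhart}. We give the short
form that it takes on a surface. An integral of degree at most
$\ell\ge1$ is a sum $F=\sum_jF_j(t,\lambda)e^{j\psi}$ with $F_j=0$ for
$|j|>\ell$. With $k_\pm=\vec u\pm\vec e$, Eq.~(\ref{XF}) says that, for
every integer $j$, $k_+F_j+k_-F_{j+2}$ equals a combination of
undifferentiated terms. Modulo derivatives of lower order, then,
\begin{equation}
k_+^{\,s}k_-^{\,s'}F_j\equiv\pm k_-^{\,s+s'}F_{j+2s}
\equiv\pm k_+^{\,s+s'}F_{j-2s'}\,.
\end{equation}
If $s+s'=\ell+1$, either $j+2s>\ell$ or $j-2s'<-\ell$. All derivatives of
order $\ell+1$ are therefore determined by those of lower order. Let
$Y\in\mathbb R^N$ list the derivatives of the $F_j$ of orders $0$ to
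$\ell$. The integrals correspond one to one to the solutions of a system
\begin{equation}\label{system}
\partial_tY=M_tY\,,\qquad \partial_\lambda Y=M_\lambda Y\,,\qquad CY=0\,,
\end{equation}
in which $CY=0$ is Eq.~(\ref{XF}) itself. The matrices are smooth
functions of $t$ and of finitely many of $x,x',x'',\ldots$\,. It follows
that an integral which is trivial on an open set is trivial on its
whole domain.

We adjoin to $C$ the rows of the compatibility matrix
$d_\lambda M_t-\partial_tM_\lambda+[M_t,M_\lambda]$, where $d_\lambda$
is the total derivative along the wire. Differentiating a constraint
$CY=0$ gives new constraints, with matrices $\partial_tC+CM_t$ and
$d_\lambda C+CM_\lambda$. Let $V_s\subset\mathbb R^N$ be the common
kernel of all constraints obtained by at most $s$ differentiations. For
some $m\geq1$, the spaces $V_0\supset\cdots\supset V_{N+1}$ depend only on
$t$ and on the jet $z=(x,x',\ldots,x^{(m)})$. Call $(t,z)$ {\em regular}
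if the dimensions of these spaces are constant near it. By
semicontinuity of rank, the regular points form a dense open set.

Near a regular point two consecutive spaces agree, say
$V_s=V_{s+1}\equiv V$. Let $q$ be the dimension of $V$. Every solution
of Eqs.~(\ref{system}) lies in $V$. Conversely, along a sheet $V$ is
preserved by the connection defined by $M_t$ and $M_\lambda$, since
$V_s=V_{s+1}$, and the curvature of this connection vanishes on $V$.
Hence, on any rectangle of a sheet on which $(t,z)$ stays near the
regular point, the integrals of degree at most $\ell$ form a space of
dimension exactly $q$. This space includes the constants.

Suppose that $q=1$ at all regular points, for every $\ell$. Fix $\ell$
and an open $(t,\lambda)$ rectangle with rational corners. The wires for
which $(t,z(\lambda))$ is regular somewhere in the rectangle form an
open set. This set is dense, because adding a small polynomial to
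$x(\lambda)$ moves the jet at a chosen $\lambda$ to any nearby value. A
wire that belongs to all of these countably many sets has only trivial
integrals. To prove (ii), it therefore suffices to show that if $q\ge2$
at some regular point, then the frame is of type A or B on some open
set.

For the second step we work near such a point, with $t$ in an interval
and with each of $x,x',\ldots,x^{(m)}$ in a small ball. For fixed $z$,
solve $\partial_tY=M_tY$ with an initial value in $V$, and read off from
$Y$ the function $F(t,\psi)$. Let $W(z)$ be the resulting space of
functions. For any wire with jet $z$ at $\lambda$, it consists of the
restrictions of the local integrals to the worldline
$\lambda=\mbox{constant}$. No information is lost in this restriction,
even if the $t$ interval is shortened. Indeed, if an integral vanishes
on a piece of the worldline, it vanishes on all bead motions that cross
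that piece. These fill an open set of $(t,\lambda,\psi)$, so the
integral is zero. Thus $W(z)$ has dimension $q$, contains the constants,
and has a basis that is smooth in $z$.

By a {\em section} we mean a smooth function $G(z;t,\psi)$ that belongs
to $W(z)$ for each $z$. Along a wire, a section is a linear combination
of integrals with coefficients that depend on $\lambda$. Equation
(\ref{transport}) then gives
\begin{equation}\label{jets}
\sum_{j=0}^m x^{(j+1)}\cdot\frac{\partial G}{\partial x^{(j)}}
-T_wG+S_rG\;\in\;W(z)\,,
\end{equation}
and here $x^{(m+1)}$ is arbitrary. Suppose that $W$ depends only on
$x,\ldots,x^{(j)}$ for some $j\ge1$, as it does for $j=m$. Choose a
basis of sections $G$ that depend only on these variables. The functions
$w$ and $r$ involve only $x$ and $x'$, so $x^{(j+1)}$ enters
Eq.~(\ref{jets}) only as the coefficient of $\partial G/\partial
x^{(j)}$. Varying it shows that $\partial G/\partial x^{(j)}\in W$ for
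each basis element, and hence that $W$ is independent of $x^{(j)}$. By
induction, $W=W(x)$.

For sections that depend only on $x$, Eq.~(\ref{jets}) is now
\begin{equation}\label{cone}
v^i\Delta_iG+S_{r_v}G\;\in\;W(x)
\end{equation}
for all $v$ in an open set. Membership in a finite-dimensional space of
functions is expressed by linear relations among values at finitely many
points. The values of the left-hand side are analytic in $v$ on
$\mathbb R^n\setminus\{0\}$, which is connected because $n\ge2$. So
Eq.~(\ref{cone}) holds for all $v\ne0$. Since $r_{-v}=r_v$, we can add
and subtract the relations for $v$ and $-v$, and we conclude that
\begin{equation}\label{key}
S_{r_v}W(x)\subset W(x)\quad\mbox{for all }v\neq0\,,\qquad
\Delta_i\ \mbox{maps sections to sections}\,.
\end{equation}

The third step uses the fact that these operators are singular at
$\psi=0$, while the elements of $W(x)$ are analytic there. Expand
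$G=\sum_{k\ge0} G_k\psi^k$. The coefficient of $\psi^{-1}$ in $S_{r_v}G$
is $r_v\dot G_0$, so $G_0$ is independent of $t$ for every $G\in W(x)$.
Let $\mu$ be the least $k\ge1$ for which $G_k$ is not identically zero
for some section. It exists because $q\ge2$. After shrinking the ranges
of $t$ and $x$, we have a section
\begin{equation}
F=f(t,x)\,\psi^\mu+O(\psi^{\mu+1})\,,\qquad f>0\,,
\end{equation}
and every element of $W(x)$ is a constant plus $O(\psi^\mu)$. We show
that $\mu\ge2$ leads to type A, and that $\mu=1$ leads to type A or B.

Suppose that $\mu\ge2$. For $G\in W(x)$, the coefficient of
$\psi^{\mu-1}$ in $S_{r_v}G$ must vanish:
\begin{equation}\label{lead}
r_v\dot G_\mu-\mu\,\dot r_vG_\mu=0\,.
\end{equation}
With $G=F$, this says that $\dot r_v/r_v$ is independent of $v$, so the
frame is shear-free. We now use $p=R\sinh\psi$ in place of $\psi$. By
Eq.~(\ref{ab}), with $t$ and $x$ derivatives taken at fixed $p$,
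\begin{equation}
S_R=\frac{R\sqrt{R^2+p^2}}{p}\;\partial_t\,,\qquad
\Delta_i=D_i+\frac{\alpha_i+\beta_ip^2}{2p}\;\partial_p\,.
\end{equation}
Every element of $W(x)$ has the form
$c_0+c_\mu p^\mu+c_{\mu+1}p^{\mu+1}+\cdots$, where $c_0$ and, by
Eq.~(\ref{lead}), $c_\mu$ are independent of $t$. We normalize $F$ so
that its $c_\mu$ is 1. The leading term of $\Delta_iF$ is then
$\frac12\mu\,\alpha_i\,p^{\mu-2}$. If $\mu\ge3$ this forces $\alpha=0$.
If $\mu=2$ it forces $\dot\alpha=0$.

It remains to show that $\dot\beta=0$. At any $x$ where $\alpha=0$, the
coefficient of $p^\mu$ in $\Delta_iF$ is $\frac12\mu\,\beta_i$, and this
must be independent of $t$. At any $x$ where $\alpha\ne0$ we have
$\mu=2$. For every section $G$, the coefficient of $p$ in $\Delta_iG$ is
$\frac32\alpha_ic_3$, and it must vanish. So no element of $W(x)$ has a
$p^3$ term. In particular, $F=p^2+c_4p^4+\cdots$ and
$S_RF=R^2\dot c_4\,p^3+\cdots$, which gives $\dot c_4=0$. The coefficient
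of $p^2$ in $\Delta_iF$ is $\beta_i+2\alpha_ic_4$, and it too is
independent of $t$. Hence $\dot\beta=0$, and the frame is of type A.

Suppose instead that $\mu=1$. The coefficient of $\psi^{-1}$ in
$\Delta_iF$ is $\dot\omega_if$. Therefore $a=0$, and $\Delta_i=D_i$
commutes with $\partial_t$. If $S_\rho$ preserves $W(x)$, the constant
term $\rho\dot f-\dot\rho f$ of $S_\rho F$ is independent of $t$. With
$K(t,x)\equiv\ddot f/f$, this means that
\begin{equation}\label{jacobi}
S_\rho W(x)\subset W(x)\quad\Longrightarrow\quad\ddot\rho=K\rho\,.
\end{equation}
In particular $\ddot r_v=Kr_v$ for all $v$. Fix $x$ and $t_0$, and let
$y_1,y_2$ solve $\ddot y=Ky$ with $(y,\dot y)$ equal to $(1,0)$ and
$(0,1)$ at $t_0$. Let $Q_0=h_{ij}v^iv^j$ and
$Q_1=\frac12\dot h_{ij}v^iv^j$ at $t_0$. Then
\begin{equation}
r_v^2=Q_0\,y_1^2+2Q_1\,y_1y_2+(Q_1^2/Q_0)\,y_2^2\,.
\end{equation}
The left-hand side is a polynomial in $v$, so $Q_0$ divides $Q_1^2$. A
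positive definite quadratic form in $n\ge2$ variables is irreducible
over the reals. Hence $Q_1$ is a multiple of $Q_0$, and the frame is
again shear-free.

Now $S_R$ preserves $W(x)$, and by Eq.~(\ref{key}) so does
$[D_i,S_R]=S_{D_iR}$. By Eq.~(\ref{jacobi}), both $R$ and $D_iR$ solve
$\ddot y=Ky$. Applying $D_i$ to $\ddot R=KR$ then gives $D_iK=0$. The
Wronskian of $R$ and $D_iR$ is $R^2D_iH$, and it is independent of $t$.
If it vanishes identically for every $i$, the frame is of type A.
Otherwise we restrict $x$ to an open set on which it is nonzero for some
$i$. By Eq.~(\ref{comm}), $[S_R,S_{D_iR}]=(R^2D_iH)\,\partial_t$, so
$\partial_t$ preserves $W(x)$. So therefore does
$[\partial_t,S_R]=S_{\dot R}$. Then $\dot R$ also solves $\ddot y=Ky$,
which requires $\dot K=0$. Thus $K=\ddot R/R=\dot H+H^2$ is constant, and
the frame is of type B. This completes the proof of (ii).

We next list the metrics. Those of type B are
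\begin{equation}\tag{B}
ds^2=-(dt+\omega)^2+R^2\gamma\,,\qquad \ddot R=KR\,,
\end{equation}
where $\gamma=\gamma_{ij}(x)\,dx^idx^j$ and $\omega$ is any 1-form
independent of $t$. For type A we use the conformal time
$\eta=\int dt/R$ along each worldline and put $\Phi=R^2$. The metric
becomes $\Phi\,[-(d\eta+\varpi)^2+\gamma]$ for a spatial 1-form
$\varpi$, with $D_i=\partial_i-\varpi_i\partial_\eta$ and
$a=D\ln R-\partial_\eta\varpi$. Equation (\ref{ab}) gives
$\beta=2\,\partial_\eta\varpi$ and $\alpha=\beta\Phi-D\Phi$. The frame is
therefore of type A if and only if
\begin{equation}\label{Aeqs}
\varpi=\eta\,b+\nu\,,\qquad D\Phi=2\Phi\,b-\alpha\,,
\end{equation}
with 1-forms $b=\beta/2$, $\nu$ and $\alpha$ that depend only on $x$. We
have $[D_i,D_j]=-{\cal F}_{ij}\partial_\eta$, where
${\cal F}=\eta\,db+d\nu+b\wedge\nu$ is proportional to the vorticity.
Applying this commutator to $\Phi$ gives
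\begin{equation}\label{curv}
{\cal F}\,\partial_\eta\Phi+2\Phi\,db=d\alpha-2\,b\wedge\alpha\,.
\end{equation}
We are free to shift $\eta$ by a function of $x$. We may also replace
$(\eta,\gamma,\Phi)$ by
$(e^{\varphi}\eta,e^{2\varphi}\gamma,e^{-2\varphi}\Phi)$ for any
$\varphi(x)$, which changes $b$ to $b-d\varphi$.

On an open set where $db=0$ we can make $b=0$. If $d\nu=0$ as well, we
can make $\nu=0$, and then $\partial_\eta\partial_i\Phi=0$. If
$d\nu\ne0$, Eq.~(\ref{curv}) gives $\Phi=\kappa(x)\eta+\chi(x)$, and
Eq.~(\ref{Aeqs}) requires $\kappa$ to be constant. On an open set where
some component $(db)_{ij}$ is nonzero, we shift $\eta$ so that
${\cal F}_{ij}=\eta\,(db)_{ij}$ for that component. Equation
(\ref{curv}) then gives $\Phi=\chi(x)+\kappa(x)/\eta^2$, and
Eq.~(\ref{Aeqs}) requires $d\kappa=0$ and $\kappa\nu=0$. In either case,
if $\kappa=0$ we can rescale to $\Phi=1$. Near each point of a dense open
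set, a frame of type A thus has one of the forms
\begin{align}
ds^2&=-(d\eta+\eta\,b+\nu)^2+\gamma\,,\tag{A1}\\
ds^2&=(\Theta(\eta)+\chi)\,[-d\eta^2+\gamma]\,,\tag{A2}\\
ds^2&=(\kappa\eta+\chi)\,[-(d\eta+\nu)^2+\gamma]\,,\tag{A3}\\
ds^2&=(\chi+\kappa/\eta^2)\,[-(d\eta+\eta\,b)^2+\gamma]\,,\tag{A4}
\end{align}
with $\vec u$ along $\partial_\eta$ and $\kappa$ a nonzero constant.
Conversely, these satisfy Eq.~(\ref{Aeqs}) for arbitrary $b(x)$,
$\nu(x)$, $\chi(x)$, $\gamma(x)$ and $\Theta(\eta)$, wherever $\Phi>0$.
The corresponding $\alpha$ are $2b$, $-d\chi$, $\kappa\nu-d\chi$ and
$2\chi b-d\chi$.

A frame is locally parallel to a Killing vector exactly when its shear,
its expansion and $da$ all vanish. (If $a=d\varphi$, the Killing vector
is $e^\varphi\vec u$.) The frames (A1) are rigid, with $a=-b$, so they
are stationary when $db=0$ and not otherwise. The frames (A3), (A4) and
(B) can rotate and expand at once. There is no conflict with
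Ref.~\cite{EGS}, because the integrals then depend on the wire. For
type A, the law $d(p^2)=\alpha+\beta p^2$ is locally independent of the
path only if $d\beta=0$ and $d\alpha=\beta\wedge\alpha$. By
Eq.~(\ref{curv}), this requires ${\cal F}\,\partial_\eta\Phi=0$.

To prove (iii), we let the Ricci tensor be a constant multiple of the
metric, at first in any dimension. For a shear-free frame with vorticity
tensor $\Omega$, Raychaudhuri's equation is
\begin{equation}\label{ray}
n(\dot H+H^2)=\nabla\cdot a+|\Omega|^2-{\rm Ric}(\vec u,\vec u)\,,
\end{equation}
and the last term is constant. For type B, it follows that
$|\Omega|^2=|d\omega|_\gamma^2/(4R^4)$ is constant. Either the vorticity
vanishes, or $\dot R=0$ and $\vec u$ is a Killing vector. (Compare
Ellis's theorem on shear-free dust\cite{Ellis}.)

For type A we have $|\Omega|^2=|{\cal F}|_\gamma^2/(4\Phi)$ and
$\dot H+H^2=\partial_\eta^2\ln\Phi/(2\Phi)$. The acceleration vector is
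$-\frac12\Phi^{-2}\gamma^{ij}\alpha_jD_i$ and the volume element is
$\Phi^{(n+1)/2}\sqrt{\det\gamma}$. With Eq.~(\ref{Aeqs}), this gives
$\nabla\cdot a=\zeta_2\Phi^{-2}+\zeta_3\Phi^{-3}$, where $\zeta_2$ and
$\zeta_3$ depend only on $x$ and vanish if $\alpha\equiv0$. Equation
(\ref{ray}) becomes
\begin{equation}\label{ray2}
\tfrac14|{\cal F}|_\gamma^2=\Phi\,{\rm Ric}(\vec u,\vec u)
+\tfrac n2\,\partial_\eta^2\ln\Phi-\zeta_2\Phi^{-1}-\zeta_3\Phi^{-2}\,.
\end{equation}
For (A1) the right-hand side is independent of $\eta$, so $db=0$ and the
frame is stationary. For (A2), ${\cal F}=0$ already. For (A3) the
right-hand side is a combination of $\Phi$, $\Phi^{-1}$ and $\Phi^{-2}$,
while the left-hand side is independent of $\eta$, so ${\cal F}=0$. For
(A4) both sides are rational in $\eta$, and the left-hand side is
$\frac14\eta^2|db|_\gamma^2$. The right-hand side is bounded as
$\eta\to\infty$ wherever $\chi\ne0$, and also on any open set where
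$\chi\equiv0$, since $\alpha=0$ there. So again ${\cal F}=0$.

Only irrotational frames are left to consider. For these the Codazzi
equation gives $0={\rm Ric}(\vec u,D_i)=-(n-1)D_iH$. Then $Ha=0$, by
Eq.~(\ref{typeA}) or (\ref{typeB}). On an open set where $H=0$, the frame
has the form (A1) and is stationary. Where $H\ne0$ it is geodesic, and
the metric can be written $-dt^2+R(t)^2\gamma$. In every dimension,
then, an integrable frame in an Einstein spacetime is, on a dense open
set, locally either stationary or comoving in such a warped product.

For $n=3$ the field equations make $\gamma$ in the warped product an
Einstein 3-metric, hence one of constant curvature, and the Weyl tensor
vanishes. This is excluded in (iii). The shear, the expansion and $da$
therefore vanish on a dense set, and so everywhere. The frame is locally
parallel to a Killing vector. The converse is Price's result, and (iii)
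is proved.

We close with two examples of conservation laws that involve no
stationarity. The first is the type B metric
\begin{equation}
ds^2=-dt^2+(t+\chi)^2(dx^2+dy^2+dz^2)\,,
\end{equation}
with $\chi(x,y,z)$ arbitrary and $t+\chi>0$. If $\lambda$ is Euclidean
arc length, then $w=0$ and $\dot r=1$, and Eq.~(\ref{transport}) shows
that $e^{\psi+\lambda}$ is a linear integral. On any wire, and for any
$\chi$, a bead loses one unit of rapidity per unit of coordinate length
traveled.

The second is the rotating and expanding metric
\begin{equation}
ds^2=\eta\left[-\Bigl(d\eta+\tfrac12\epsilon\,(x\,dy-y\,dx)\Bigr)^2
+dx^2+dy^2+dz^2\right]\,,
\end{equation}
with constant $\epsilon>0$, in the region $\eta>0$,
$x^2+y^2<4/\epsilon^2$. This is (A3) with $\kappa=1$ and $\chi=0$, and
Eq.~(\ref{energy}) gives
\begin{equation}
{\cal E}=\eta\sinh^2\psi-\tfrac12\epsilon\int(x\,dy-y\,dx)\,.
\end{equation}
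Let the wire run repeatedly around a simple closed curve, of any shape,
that encloses coordinate area ${\cal A}$ in the plane $z=0$. Each
counterclockwise lap raises $p^2=\eta\sinh^2\psi$ by exactly
$\epsilon{\cal A}$, whatever the speed of the bead, and each clockwise
lap lowers it by the same amount. A bead launched clockwise with
$p=p_0$ can therefore complete at most $p_0^2/(\epsilon{\cal A})$
clockwise laps, although the wire has no friction and does no work.

\end{document}
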